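\documentclass[a4paper, reqno, 10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{thmintro}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\BZ}{\mathbb Z}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BR}{\mathbb R}
\newcommand{\BF}{\mathbb F}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\CC}{\mathcal C}
\newcommand{\CM}{\mathcal M}
\newcommand{\bfw}{\mathbf w}
\newcommand{\bfs}{\mathbf s}
\newcommand{\bfj}{\mathbf j}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\dv}{\underline{\dim}\,}

\begin{document}

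\title[Rigid modules in arbitrary characteristic]{Rigid modules for Kac--Moody Richardson varieties in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the set of irreducible components of Lusztig's nilpotent varieties which contain a dense orbit is independent of the ground field, in every symmetric Kac--Moody type. Each rigid nilpotent module over a preprojective algebra has an integral form which stays rigid modulo all primes. These results follow from an explicit numerical criterion for the existence of semistable modules over the Jacobian algebras attached to twisted products of flag varieties. In particular, the reachability conjecture for an open Richardson variety holds over one algebraically closed field if and only if it holds over all of them.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Rigid modules}
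Bao and Ye \cite{BY} proved that the coordinate ring of an open Richardson variety in a Kac--Moody flag variety, or in a twisted product of such, is an upper cluster algebra. Their work continues a program of Leclerc \cite{Le}, in which cluster monomials correspond to rigid modules over the preprojective algebra $\Pi$. See \cite{GLS11} for unipotent cells and \cite{Bi} for a monoidal counterpart.

The \emph{reachability conjecture} predicts that every rigid module in the relevant category occurs in this way. It is known for acyclic cluster types \cite{BMRRT}; see \cite{Sa} for the monoidal version in that case. We do not prove this conjecture, and our results fall short of it. We prove one of its arithmetic consequences, without any hypothesis and for all rigid modules.

Fix a symmetric generalized Cartan matrix and an algebraically closed field $K$. The irreducible components $Z_b(K)$ of the varieties of nilpotent $\Pi$-modules are indexed by the crystal $B(\infty)$. A component has a dense orbit exactly when it contains a rigid module.

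\begin{thmintro}[Theorem~\ref{thm:rigid} \& Corollary~\ref{cor:compatible}]\label{thm:1}
The set of $b\in B(\infty)$ such that $Z_b(K)$ has a dense orbit does not depend on $K$. Neither does the set of pairs of such elements whose rigid modules have no extensions with each other.
\end{thmintro}

For modules reached by mutations this is clear, because mutation is a combinatorial rule. For the others, semicontinuity says only that a module which is rigid in characteristic zero stays rigid modulo \emph{almost all} primes. For general algebras nothing more is true. If $\epsilon$ acts on $\BZ^2$ by $e_1\mapsto pe_2\mapsto0$, then the units of $K[\epsilon]/(\epsilon^2)$ have a dense orbit on $\mathbb P^1$ if and only if $p\neq0$ in $K$. Other objects indexed by $B(\infty)$, such as the characters of simple modules over quiver Hecke algebras, do depend on the characteristic \cite{Wi}.

\subsection{Twisted products and semistable modules}
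Let $\bfw$ be an expression in the simple reflections, not necessarily reduced. The mutable part $Q_\bfw$ of the quiver of the seed $\bfs(\bfw)$ in \cite{BY} carries a potential with integer coefficients \cite{BIRSm}. Let $J_\bfw(K)$ be its Jacobian algebra. For a dimension vector $d$ and a real weight $\theta$ with $\theta(d)=0$, we define a rational function $R_d^\theta\in\BQ(q)$ by the finite sums \eqref{eq:Rd} and \eqref{eq:Rdtheta}.

\begin{thmintro}[Theorem~\ref{thm:ss}]\label{thm:2}
There is a $\theta$-semistable $J_\bfw(K)$-module of dimension vector $d$ if and only if $R_d^\theta\neq0$.
\end{thmintro}

For quivers without relations, the corresponding criterion is due to Reineke \cite{Re}, and independence of the field goes back to Kac \cite{Kac}. There the rational function counts semistable representations. In our case it is an exponential sum, and the content of the theorem is that this sum cannot vanish through cancellation.

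Over $\mathbb C$, Qin \cite{Qin} and Mou \cite{Mou} compare the wall functions of Bridgeland's stability scattering diagram \cite{Br} with those of the cluster scattering diagram. That comparison does not by itself exclude semistable modules at weights where the wall function is trivial.

\subsection{Integral forms}
Crawley-Boevey \cite{CB96} showed that rigid representations of quivers come from rigid lattices over $\BZ$. We extend this existence theorem to preprojective algebras.

\begin{thmintro}[Theorem~\ref{thm:integral}]\label{thm:3}
Suppose $Z_b(K)$ has a dense orbit for some $K$. Then there is a module $L$ over the preprojective algebra over $\BZ$, free of finite rank over $\BZ$, such that $L\otimes K$ lies in the dense orbit of $Z_b(K)$ for every $K$.
\end{thmintro}

\subsection{Strategy of the proof}
We evaluate the exponential sum of the potential over the semistable representations of $Q_\bfw$ over a finite field in two ways.

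The first uses a $\Gm$-action for which the potential has weight one. The Bia\l ynicki-Birula decomposition then writes the sum over a framed moduli space as a sum of \emph{positive} terms, one for each fixed critical point. Hence the sum detects the existence of semistable modules in the given characteristic. Such actions were used in Donaldson--Thomas theory by Behrend--Bryan--Szendr\H oi \cite{BBS} and Kontsevich--Soibelman \cite{KoSo}. Our Lemma~\ref{lem:weightone} is an elementary finite field analogue of the localization formula of Descombes \cite{De}. The grading of $Q_\bfw$ that we use is the one in \cite{ART}.

The second evaluation is direct. Once the horizontal arrows are fixed, the potential is a quadratic form whose rank does not depend on the field. Comparing the two evaluations gives Theorem~\ref{thm:2}.

By a theorem of Asai \cite{As}, the weights admitting semistable modules determine the $g$-vectors of rigid objects. To deduce Theorem~\ref{thm:1}, we use the thickening of Bao--He \cite{BH} to move an arbitrary nilpotent module into the category of a unipotent cell without changing its self-extensions.

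\section{Preliminaries}

Throughout, $K$ is an algebraically closed field of any characteristic, and $\hom(M,N)=\dim\Hom(M,N)$.

\subsection{Quivers with potential}\label{sec:QP}
Let $Q$ be a finite quiver. For a dimension vector $d$, let $\Rep_d$ be the affine space of representations, let $G_d=\prod_kGL_{d_k}$, and let $|d|=\sum_kd_k$. The Euler form is
\[
\chi(d,e)=\sum_kd_ke_k-\sum_{a:k\to l}d_ke_l .
\]
Let $\theta\in\BR^{Q_0}$, viewed as a linear form on dimension vectors. A representation $M$ is \emph{$\theta$-semistable} if $\theta(M)=0$ and $\theta(U)\le0$ for all subrepresentations $U$. The subrepresentations on which $\theta$ is maximal are closed under sums and intersections, so there is a smallest one. It is Galois stable, and therefore semistability over a finite field can be tested over the algebraic closure.

A \emph{potential} $W$ is a finite $\BZ$-linear combination of oriented cycles. Its trace is a $G_d$-invariant function $f$ on $\Rep_d$, and $f$ is additive on short exact sequences. The critical points of $f$ are the modules over the Jacobian algebra $J(K)=KQ/(\partial_aW)_a$.

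We call a set $C$ of arrows a \emph{contracting cut} if
\begin{itemize}
\item each cycle occurring in $W$ passes through $C$ exactly once;
\item the arrows outside $C$ form no oriented cycle.
\end{itemize}

\subsection{The quiver of an expression}\label{sec:Qw}
Let $\Gamma$ be a finite graph without loops and with vertex set $I$. It encodes a symmetric generalized Cartan matrix. Let $\bfw=(i_1,\dots,i_n)$ be a sequence in $I$. We call $i_k$ the \emph{color} of the position $k$, and write $k^+$ for the next position of the same color, if there is one.

We first define a quiver with potential on all positions.
\begin{itemize}
\item There is a \emph{horizontal} arrow $k^+\to k$ whenever $k^+$ exists.
\item Let $h$ be an edge joining $i$ and $j$. Split the subsequence of letters $i,j$ in $\bfw$ into maximal runs of equal letters, and let $k_1<\dots<k_r$ be the last positions of these runs. The edge $h$ contributes the \emph{inclined} arrows $b_s:k_s\to k_{s+1}$ for $1\le s<r$.
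\item The edge $h$ contributes $\sum_{s=1}^{r-2}\pm\,p_sb_{s+1}b_s$ to the potential, where $p_s$ is the horizontal path from $k_{s+2}$ to $k_s$.
\end{itemize}
We take the signs as in \cite[\S6]{BIRSm}; they play no role below. Now delete the last position of each color, together with all arrows and cycles through these positions. The result is $(Q_\bfw,W_\bfw)$, with Jacobian algebra $J_\bfw(K)$. Up to reversing all arrows, $Q_\bfw$ is the mutable part of the quiver of $\bfs(\bfw)$.

Fix a total order on $I$, and let $C$ be the set of inclined arrows along which the color decreases. Exactly one of $b_s,b_{s+1}$ lies in $C$. An arrow outside $C$ either increases the color, or preserves the color and decreases the position. So $C$ is a contracting cut.

\subsection{The thickening}\label{sec:th}
We follow \cite{BH} and \cite[\S6.2]{BY}. Let $n\ge2$. Enlarge $\Gamma$ to $\tilde\Gamma$ by adding vertices $\infty_1,\dots,\infty_{n-1}$, each joined to every other vertex by two edges. Then $\tilde\Gamma$ is connected and not of Dynkin type, and
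\[
th(\bfw)=(i_1,\infty_1,i_2,\dots,\infty_{n-1},i_n)
\]
is a reduced expression for $\tilde\Gamma$. Each new color occurs only once. Hence $th(\bfw)$ and $\bfw$ have the same quiver with potential.

\subsection{Two-term complexes}
Let $A$ be a basic finite-dimensional $K$-algebra. A map $\varphi:P''\to P'$ of finitely generated projective modules is \emph{presilting} if every map $P''\to P'$ has the form $u\varphi+\varphi v$. This is an open condition on $\varphi$. The \emph{$g$-vector} of $\varphi$ is $[P']-[P'']$, which we view as an integral weight.

Consider the set of real weights $\theta$ admitting a nonzero $\theta$-semistable $A$-module. A \emph{chamber} is a connected component of the complement of its closure. By \cite[Theorem~3.17]{As}, which extends \cite{BST}, the chambers are exactly the interiors of the cones spanned by the $g$-vectors of the summands of two-term silting complexes. Combined with \cite[\S2, \S3, \S5]{AIR}, this gives the following.

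\begin{thm}[\cite{AIR,As}]\label{thm:Asai}
\begin{enumerate}
\item An integral weight is the $g$-vector of a presilting map if and only if it lies in the closure of a chamber.
\item After removing identity summands, a presilting map is determined by its $g$-vector up to isomorphism, and its source and target have no common nonzero summand.
\item The direct sum of two presilting maps is presilting if and only if their $g$-vectors lie in the closure of a common chamber.
\end{enumerate}
\end{thm}

\subsection{Preprojective algebras}\label{sec:Pi}
Let $\Pi$ be the preprojective algebra of $\Gamma$ over $K$, and let $(-,-)$ be the symmetric form given by the Cartan matrix. For finite-dimensional nilpotent modules we have \cite{CB00}
\begin{equation}\label{eq:CB}
\dim\Ext^1(M,N)=\hom(M,N)+\hom(N,M)-(\dv M,\dv N).
\end{equation}
There is also an isomorphism, functorial in both arguments \cite{GLS07},
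\begin{equation}\label{eq:dual}
\Ext^1(M,N)\cong\Ext^1(N,M)^*.
\end{equation}
A module $X$ is \emph{rigid} if $\Ext^1(X,X)=0$.

Let $\Lambda_d(K)$ be the variety of nilpotent modules of dimension vector $d$. It has pure dimension $\dim G_d-\frac12(d,d)$ by \cite{Lu}. So \eqref{eq:CB} shows that $X$ is rigid if and only if its orbit is dense in an irreducible component.

Let $S_i$ be the simple module at $i\in I$, and let $\bfj=(j_1,j_2,\dots)$ be a sequence in $I$. Put $X^{(0)}=X$. Let $X^{(s)}$ be the smallest submodule of $X^{(s-1)}$ whose quotient is a sum of copies of $S_{j_s}$. The \emph{string} of $X$ along $\bfj$ is the sequence
\[
n_s(X)=\dim X^{(s-1)}/X^{(s)}.
\]

The irreducible components $Z_b(K)$ of the varieties $\Lambda_d(K)$ are indexed by $b\in B(\infty)$; see \cite{KS} and \cite[\S4]{BKT}. We use the crystal structure in which $\varepsilon_i$ is the generic multiplicity of $S_i$ in the top. Then the string of a general point of $Z_b(K)$ is the string of $b$ in the crystal. In particular it does not depend on $K$. If every index occurs infinitely often in $\bfj$, this string determines $b$.

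\subsection{The categories $\CC_\bfw$}\label{sec:Cw}
Assume here that $\Gamma$ is connected and not of Dynkin type, and that $\bfw$ is reduced. Let $\hat I_i$ be the injective hull of $S_i$ among locally nilpotent modules.

For any module $M$, let $\sigma_k(M)$ be its largest submodule having a filtration whose layers, from top to bottom, are sums of copies of $S_{i_1},\dots,S_{i_k}$. Zero layers are allowed. This construction is functorial in $M$. Put
\[
V_k=\sigma_k(\hat I_{i_k}),\qquad V=\bigoplus_{k=1}^nV_k .
\]
Let $\CC_\bfw$ be the category of quotients of finite sums of copies of $V$.

\begin{thm}[\cite{BIRSc,BIRSm,GLS11}]\label{thm:Cw}
\begin{enumerate}
\item The module $V$ is rigid, and $\dv V_k=\omega_{i_k}-s_{i_1}\cdots s_{i_k}\omega_{i_k}$. The algebra $\End(V)$ has finite global dimension.
\item The category $\CC_\bfw$ is closed under extensions and is Frobenius. Its indecomposable projective-injective objects are the $V_k$ for which $k$ is the last position of its color.
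\item The stable category is $2$-Calabi--Yau, with cluster-tilting object $V$. Every $Y\in\CC_\bfw$ has a resolution $0\to V''\to V'\to Y\to0$ with $V',V''\in\operatorname{add}V$.
\item The stable endomorphism algebra $A_\bfw(K)$ of $V$ is isomorphic, compatibly with the numbering of vertices, to the completion of $J_\bfw(K)$ at the arrow ideal.
\end{enumerate}
\end{thm}

Depending on conventions, (4) involves passing to the opposite algebra. This replaces every chamber by its negative, for all fields at once, and so does not affect our arguments.

In the situation of (3), we call $[V']-[V'']\in\BZ^n$ the \emph{index} of $Y$. Applying stable $\Hom(V,-)$ to $V''\to V'$ gives a map of projective $A_\bfw(K)$-modules. Its $g$-vector is the restriction of the index to the vertices of $Q_\bfw$. By \cite[\S4]{AIR},
\begin{equation}\label{eq:AIR}
Y\text{ is rigid}\iff\text{this map of projective modules is presilting.}
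\end{equation}

\section{Exponential sums and semistable modules}

In this section $(Q,W)$ is any quiver with potential having a contracting cut $C$. For a finite field $\BF_q$, let $\psi$ be a nontrivial additive character.

\subsection{Functions of weight one}

\begin{lem}\label{lem:weightone}
Let $\CM$ be a smooth quasi-projective variety over $\BF_q$ with a $\Gm$-action such that $\lim_{t\to0}t\cdot y$ exists for every point $y$. Let $f$ be a regular function with $f(t\cdot y)=tf(y)$. For a fixed point $y$, let $n_+(y)$ be the dimension of the positive weight part $T_y^+$ of the tangent space. Then
\[
\sum_{y\in\CM(\BF_q)}\psi(f(y))=\sum_{\substack{y\in\CM^{\Gm}(\BF_q)\\ df_y=0}}q^{\,n_+(y)}.
\]
\end{lem}

\begin{proof}
The limit of a rational point is a rational fixed point. So $\CM(\BF_q)$ is partitioned by the attracting sets of the points $y\in\CM^{\Gm}(\BF_q)$. By \cite{BB,He}, the attracting set of $y$ is equivariantly isomorphic to $T_y^+$ over $\BF_q$.

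All coordinates on $T_y^+$ have positive integer weights. A polynomial of weight one on $T_y^+$ is therefore a linear form. Hence the restriction of $f$ to the attracting set is the linear form $df_y|_{T_y^+}$. The attracting set contributes $q^{n_+(y)}$ to the sum if this form is zero, and contributes $0$ otherwise.

Finally, $df_y$ vanishes on every weight space of weight different from one. So it vanishes on $T_y^+$ if and only if it is zero.
\end{proof}

\subsection{Framed moduli spaces}
Fix $d\ne0$ and $\theta$ with $\theta(d)=0$. Semistability in dimension $d$ depends only on the signs of the finitely many numbers $\theta(e)$ with $0\le e\le d$. We may therefore assume that $\theta$ is integral.

We use the smooth models of Engel--Reineke \cite{ER}. Add to $Q$ a vertex $*$ of dimension one, with $N$ arrows from $*$ to each vertex of $Q$. A representation is a pair $(x,\phi)$ with $x\in\Rep_d$ and $\phi=(\phi_k:K^N\to K^{d_k})_k$. On a dimension vector $(e,c)$, where $c$ is the dimension at $*$, put
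\[
\hat\theta(e,c)=(|d|+1)\theta(e)-|e|+c|d|.
\]
This weight vanishes on $(d,1)$, and on no nonzero dimension vector strictly below $(d,1)$. A pair $(x,\phi)$ is $\hat\theta$-stable if and only if
\begin{itemize}
\item $x$ is $\theta$-semistable, and
\item no proper subrepresentation $U$ of $x$ with $\theta(U)=0$ contains the image of $\phi$.
\end{itemize}

Let $\CM_N$ be the moduli space of stable pairs \cite{Ki}. It is defined over the prime field. The stable locus is a principal $G_d$-bundle over $\CM_N$, so $\CM_N$ is smooth. The function $f$ descends to $\CM_N$. Its critical points are the classes of those pairs for which $x$ is a module over the Jacobian algebra.

Let $\Gm$ act with weight one on the arrows in $C$, with weight zero on the other arrows of $Q$, and with arbitrary integer weights on the arrows leaving $*$.

\begin{lem}\label{lem:limits}
For every such action, $\CM_N$ and $f$ satisfy the hypotheses of Lemma~\ref{lem:weightone}.
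\end{lem}

\begin{proof}
The function $f$ has weight one because $C$ is a cut.

The variety $\CM_N$ is projective over the spectrum of the ring of $G_d$-invariant polynomials in $(x,\phi)$. The scalars in $G_d$ fix $x$ and rescale $\phi$, so invariants do not involve $\phi$. The invariant ring is thus nonnegatively graded by $\Gm$. Its part of degree zero is the invariant ring of the quiver $Q\setminus C$. This quiver has no oriented cycle, so that part consists of the constants.

Hence $\Gm$ contracts the affine quotient to a point. The limits in $\CM_N$ exist by properness.
\end{proof}

\subsection{Nonvanishing}
Let $\Rep_d^\theta\subset\Rep_d$ be the semistable locus, and put
\[
E_d^\theta(q)=\frac1{|G_d(\BF_q)|}\sum_{x\in\Rep_d^\theta(\BF_q)}\psi(f(x)).
\]

\begin{prop}\label{prop:nonvanishing}
Let $p$ be a prime.
\begin{enumerate}
\item If there is no $\theta$-semistable $J(\overline\BF_p)$-module of dimension vector $d$, then $E_d^\theta(q)=0$ for every power $q$ of $p$.
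\item If there is such a module, then there is a nilpotent one, and $E_d^\theta(q)>0$ for some power $q$ of $p$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lang's theorem, each point of $\CM_N(\BF_q)$ has exactly $|G_d(\BF_q)|$ rational lifts. If $x$ is semistable, then $(x,\phi)$ is stable whenever all the $\phi_k$ are surjective. There are $q^{N|d|}$ choices of $\phi$, and the proportion of surjective ones tends to $1$ as $N\to\infty$. Therefore
\begin{equation}\label{eq:limit}
E_d^\theta(q)=\lim_{N\to\infty}q^{-N|d|}\sum_{y\in\CM_N(\BF_q)}\psi(f(y)).
\end{equation}

In case (1), $f$ has no critical point on any $\CM_N$. All the sums in \eqref{eq:limit} vanish by Lemma~\ref{lem:weightone}.

In case (2), put $N_0=|d|$. A semistable module with a surjective framing gives a critical point of $f$ on $\CM_{N_0}$. Give the framing arrows weight zero. The critical locus is closed and $\Gm$-stable, so by Lemma~\ref{lem:limits} it contains a fixed point $y$. Choose $q$ such that $y\in\CM_{N_0}(\BF_q)$, and let $(x,\phi)$ represent $y$.

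Since $G_d$ acts freely on stable pairs, there is a cocharacter $\lambda$ of $G_d$ with $\lambda(t)\cdot(t\cdot x,\phi)=(x,\phi)$. It grades the module $x$ so that the arrows in $C$ lower the degree by one and the other arrows preserve it. As $Q\setminus C$ has no oriented cycle, $x$ is nilpotent.

For $N>N_0$, give the $N-N_0$ additional arrows to each vertex a weight $L$ larger than the absolute value of every weight of $\lambda$. Extending $\phi$ by zero gives a fixed critical point $y_N\in\CM_N(\BF_q)$, and
\[
T_{y_N}\CM_N=T_y\CM_{N_0}\oplus\bigoplus_k\Hom(K^{N-N_0},K^{d_k}).
\]
The group $\Gm$ acts on the second summand by $t^L\lambda(t)$, hence with positive weights. So $n_+(y_N)\ge(N-N_0)|d|$.

All terms on the right side in Lemma~\ref{lem:weightone} are positive. Keeping only the term of $y_N$ in \eqref{eq:limit}, we obtain $E_d^\theta(q)\ge q^{-N_0|d|}>0$.
\end{proof}

\section{Semistable modules for twisted products}

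We now take $(Q,W)=(Q_\bfw,W_\bfw)$, for an arbitrary expression $\bfw$, and compute $E_d^\theta(q)$.

\subsection{The sum over all representations}
An \emph{interval} $A=[a,b]$ is the set of all vertices of one color lying between two vertices $a\le b$ of that color. It determines an indecomposable representation of the horizontal arrows. Let $\eta(A,B)$ be the dimension of the space of homomorphisms between two such representations. It equals $1$ if $A=[a,b]$ and $B=[a',b']$ have the same color and $a\le a'\le b\le b'$, and it equals $0$ otherwise.

Let $h$ be an edge joining $i<j$, with positions $k_1<\dots<k_r$ as in \S\ref{sec:Qw}. Let $A$ and $B$ be intervals of colors $i$ and $j$, respectively. Split $\{s\mid k_s\in A\cup B\}$ into maximal strings of consecutive integers, of lengths $l_1,l_2,\dots$, and put
\[
\rho_h(A,B)=\sum_u\Big\lfloor\frac{l_u-1}2\Big\rfloor .
\]
For all other pairs of intervals put $\rho_h(A,B)=0$. Let $\kappa=\eta+\sum_h\rho_h$.

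Let $\iota(d)$ be the sum of $d_kd_l$ over all inclined arrows $k\to l$. Define
\begin{equation}\label{eq:Rd}
R_d=q^{\iota(d)}\sum_{(m_A)}\frac{q^{-\sum_{A,B}\kappa(A,B)m_Am_B}}{\prod_A\prod_{u=1}^{m_A}(1-q^{-u})}\ \in\BQ(q).
\end{equation}
The sum runs over the families of nonnegative integers $m_A$ with $\sum_{A\ni k}m_A=d_k$ for all $k$.

\begin{prop}\label{prop:total}
For every prime power $q$, we have
\[
\frac1{|G_d(\BF_q)|}\sum_{x\in\Rep_d(\BF_q)}\psi(f(x))=R_d(q).
\]
\end{prop}

\begin{proof}
The horizontal arrows form a union of linearly oriented quivers of type $A$. Their representations of dimension vector $d$ are classified by the multiplicities $(m_A)$ of the interval modules. The automorphism group of such a representation has order
\[
q^{\sum_{A,B}\eta(A,B)m_Am_B}\prod_A\prod_{u=1}^{m_A}(1-q^{-u}).
\]

Fix the horizontal maps, together with a decomposition into interval modules. It remains to sum over the $\iota(d)$ matrix entries of the inclined arrows. Each entry belongs to one edge $h$ and one pair of interval summands, say of types $A$ and $B$.

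The horizontal paths $p_s$ preserve each summand. So $f$ is a sum of quadratic forms in disjoint sets of variables, one form for each edge and each pair of summands. For a given edge and pair, there is one variable $z_s$ for each $s$ with $k_s,k_{s+1}\in A\cup B$. The form is the sum of $\pm z_sz_{s+1}$ over all $s$ for which both variables exist. Indeed, $k_s$ and $k_{s+2}$ then lie in the same interval, on which $p_s$ acts by $1$.

A string of length $l$ thus gives the form $\pm z_1z_2\pm\dots\pm z_{v-1}z_v$ in $v=l-1$ variables. If $v\ge2$, summing over $z_1$ gives a factor $q$ and forces $z_2=0$. By induction on $v$, the exponential sum of this form is $q^{v-\lfloor v/2\rfloor}$. Hence the sum over all inclined arrows is
\[
q^{\iota(d)-\sum_h\sum_{A,B}\rho_h(A,B)m_Am_B}.
\]
Dividing by the order of the automorphism group and summing over $(m_A)$ gives \eqref{eq:Rd}.
\end{proof}

\subsection{The sum over semistable representations}
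For $d\neq0$ and $\theta(d)=0$, define
\begin{equation}\label{eq:Rdtheta}
R_d^\theta=\sum_{(d^1,\dots,d^s)}(-1)^{s-1}q^{-\sum_{a<b}\chi(d^b,d^a)}R_{d^1}\cdots R_{d^s}.
\end{equation}
The sum runs over the sequences of nonzero dimension vectors with sum $d$ such that $\theta(d^1+\dots+d^a)>0$ for all $a<s$. This is the inversion formula of Reineke \cite{Re}. We check that it is compatible with the character $\psi$.

\begin{prop}\label{prop:HN}
For every prime power $q$, we have $E_d^\theta(q)=R_d^\theta(q)$.
\end{prop}

\begin{proof}
Let $x\in\Rep_d(\BF_q)$, and let $\mathcal P$ be the finite poset of its subrepresentations $U$ with $\theta(U)>0$. It is empty if and only if $x$ is semistable.

If $\mathcal P$ is not empty, choose $U_0\in\mathcal P$ with $\theta(U_0)$ maximal. For $U\in\mathcal P$ we have
\[
\theta(U\cap U_0)=\theta(U)+\theta(U_0)-\theta(U+U_0)\ge\theta(U)>0.
\]
The inclusions $U\supset U\cap U_0\subset U_0$ then show that $\mathcal P$ is contractible. Consequently, the sum of $(-1)^{s-1}$ over all chains $U_1\subsetneq\dots\subsetneq U_{s-1}$ in $\mathcal P$, including the empty chain, is $1$ if $x$ is semistable and $0$ otherwise.

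Insert this expression into the definition of $E_d^\theta(q)$, and group the chains by the dimension vectors $d^1,\dots,d^s$ of their successive quotients. The group $G_d(\BF_q)$ is transitive on flags of a given type. The contribution of a type is therefore $(-1)^{s-1}$ times the sum of $\psi(f(x))$ over block triangular $x$, divided by the order of the block triangular subgroup of $G_d(\BF_q)$.

The value $f(x)$ is the sum of the values of $f$ on the diagonal blocks. The off-diagonal blocks of $x$ and of the subgroup together give the factor $q^{-\sum_{a<b}\chi(d^b,d^a)}$. The diagonal blocks give $R_{d^1}(q)\cdots R_{d^s}(q)$ by Proposition~\ref{prop:total}.
\end{proof}

\begin{example}
Let $\Gamma$ be of type $A_2$ and let $\bfw=(1,2,1,2,1)$. Then $Q_\bfw$ is the cycle $1\to2\to3\to1$, and $W_\bfw$ is this cycle up to sign. For $d=(1,1,1)$ we find $R_d=q(2q-1)/(q-1)^3$. For $\theta=(2,-1,-1)$, the six terms of \eqref{eq:Rdtheta} give
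\[
(q-1)^3R_d^\theta=q(2q-1)-q^2-q^2-q^2+q+q^2=0.
\]
The quiver has $\theta$-semistable representations of this dimension vector, namely those on which the path $1\to2\to3$ is nonzero. None of them satisfies the relations.
\end{example}

\subsection{The criterion}

\begin{thm}\label{thm:ss}
Let $d\neq0$ and $\theta(d)=0$. For every algebraically closed field $K$, the following are equivalent.
\begin{enumerate}
\item There is a $\theta$-semistable $J_\bfw(K)$-module of dimension vector $d$.
\item There is a nilpotent such module.
\item $R_d^\theta\neq0$ in $\BQ(q)$.
\end{enumerate}
\end{thm}

\begin{proof}
First let $K=\overline\BF_p$. If (1) holds, then Propositions~\ref{prop:nonvanishing} and~\ref{prop:HN} give (2) and (3). If (1) fails, they show that $R_d^\theta$ vanishes at all powers of $p$, so $R_d^\theta=0$. Clearly (2) implies (1).

The non-semistable locus in $\Rep_d$ is the image of a projective morphism defined over $\BZ$. So the modules in (1) are the $K$-points of a scheme of finite type over $\BZ$, and the same holds for (2). We have shown that the fibers of these schemes over primes are all nonempty if $R_d^\theta\neq0$, and all empty otherwise. By Chevalley's theorem the same holds for the generic fibers. The Nullstellensatz now gives the result for every $K$.
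\end{proof}

\begin{cor}\label{cor:chambers}
In the setting of \S\ref{sec:Cw}, the chambers of $A_\bfw(K)$ do not depend on $K$.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:Cw}(4), the finite-dimensional $A_\bfw(K)$-modules are the nilpotent $J_\bfw(K)$-modules. By Theorem~\ref{thm:ss}, the set of weights admitting a nonzero semistable module does not depend on $K$.
\end{proof}

\section{Rigid modules over preprojective algebras}\label{sec:rigid}

\subsection{Notations}
Let $\Gamma$ be arbitrary, and fix an integer $m\ge1$. Let $\mathbf c$ be a list of all elements of $I$. In this section we put
\[
\bfw=th(\mathbf c^{2m+1})=(i_1,\dots,i_n),
\]
and we apply \S\ref{sec:Cw} to the graph $\tilde\Gamma$ and the reduced expression $\bfw$. We regard $\Pi$-modules as modules over the preprojective algebra of $\tilde\Gamma$ supported on $I$. This changes neither $\Hom$ nor $\Ext^1$.

For $i\in I$, let $P_i=\sigma_n(\hat I_i)$. The socle of $\hat I_i$ is $S_i$, so $P_i=V_k$ for the last position $k$ of color $i$. Thus $P_i$ is projective-injective in $\CC_\bfw$.

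Let $d$ be a dimension vector supported on $I$ with $|d|\le m$. Put
\[
\hat I=\bigoplus_{i\in I}\hat I_i^{\oplus d_i},\qquad P=\sigma_n(\hat I)=\bigoplus_{i\in I}P_i^{\oplus d_i}.
\]
Let $E$ be a nilpotent $\Pi$-module of dimension at most $2m$. The sequence of its composition factors is a subsequence of $\bfw$, so $\sigma_n(E)=E$. By functoriality of $\sigma_n$, we have
\begin{equation}\label{eq:inj}
\Hom(E,P)=\Hom(E,\hat I),\qquad\Hom(P,P)=\Hom(P,\hat I).
\end{equation}
In particular, every $X\in\Lambda_d(K)$ embeds into $P$.

\subsection{Passing to the category $\CC_\bfw$}

\begin{lem}\label{lem:ext}
Let $X\in\Lambda_d(K)$, let $\alpha:X\to P$ be any embedding, and let $Y=\coker\alpha$. Then $Y\in\CC_\bfw$ and $\Ext^1(Y,Y)\cong\Ext^1(X,X)$.
\end{lem}

\begin{proof}
The module $Y$ is a quotient of $P$, so it lies in $\CC_\bfw$.

(a) \emph{We claim that $\alpha_*:\Ext^1(X,X)\to\Ext^1(X,P)$ and $\alpha^*:\Ext^1(P,X)\to\Ext^1(X,X)$ are zero.}

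Let $0\to X\to E\to X\to0$ be an extension. By the injectivity of $\hat I$ and \eqref{eq:inj}, the map $\alpha$ extends to a map $E\to P$. So $\alpha_*=0$. By \eqref{eq:dual}, $\alpha^*$ is the transpose of $\alpha_*$. This proves the claim.

Using (a) and $\Ext^1(P,Y)=0$, we obtain exact sequences
\begin{align*}
\Hom(X,P)\xrightarrow{\ \beta\ }\Hom(X,Y)\xrightarrow{\ \partial\ }\Ext^1(X,X)\to0,\\
\Hom(P,Y)\xrightarrow{\ \gamma\ }\Hom(X,Y)\longrightarrow\Ext^1(Y,Y)\to0.
\end{align*}

(b) \emph{We claim that $\beta$ and $\gamma$ have the same image.}

By \eqref{eq:inj}, every map $X\to P$ extends along $\alpha$ to an endomorphism of $P$. Hence the image of $\beta$ lies in that of $\gamma$. Conversely, naturality of the connecting map shows that $\partial\gamma$ is the composite
\[
\Hom(P,Y)\to\Ext^1(P,X)\xrightarrow{\ \alpha^*\ }\Ext^1(X,X).
\]
This is zero by (a). So the image of $\gamma$ lies in $\ker\partial$, which is the image of $\beta$.

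The lemma follows from (b).
\end{proof}

\subsection{The $g$-vector of a component}
Let $Z_b(K)$ be a component of $\Lambda_d(K)$. Let $Z_b^\circ(K)$ be the set of its points which lie on no other component and whose string along $\bfw$ is the generic one. This set is $G_d$-stable and contains a dense open subset of $Z_b(K)$. The entries of the string at the letters $\infty_l$ are zero.

\begin{lem}\label{lem:index}
Let $X\in Z_b^\circ(K)$, and let $Y$ be the cokernel of an embedding $X\to P$. Then the index of $Y$ depends only on $b$ and $\bfw$. In particular it does not depend on $K$.
\end{lem}

\begin{proof}
For any finite-dimensional nilpotent module $M$, the definition of $V_k$ gives
\[
\Hom(M,V_k)=\Hom(M/M^{(k)},\hat I_{i_k}),
\]
where $M^{(k)}$ is taken along $\bfw$. Therefore
\begin{equation}\label{eq:string}
\hom(M,V_k)=\sum_{s\le k,\ i_s=i_k}n_s(M).
\end{equation}

For $l\le k$ we have $V_l^{(k)}=0$, so $\hom(V_l,V_k)$ is the $i_k$-th coordinate of $\dv V_l$. Since $V$ is rigid, \eqref{eq:CB} then determines $\hom(V_k,V_l)$. By Theorem~\ref{thm:Cw}(1), the matrix $H=(\hom(V_k,V_l))_{k,l}$ is thus independent of $K$. It is invertible, because $\End(V)$ has finite global dimension.

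Apply $\Hom(V_k,-)$ to $0\to X\to P\to Y\to0$. Using $\Ext^1(V_k,P)=0$ and \eqref{eq:CB}, we get
\begin{align*}
\hom(V_k,Y)&=\hom(V_k,P)-\hom(V_k,X)+\dim\Ext^1(V_k,X)\\
&=\hom(V_k,P)+\hom(X,V_k)-(\dv V_k,d).
\end{align*}
By \eqref{eq:string} and \S\ref{sec:Pi}, this number depends only on $b$, $\bfw$ and $k$.

Finally, $\Hom(V_k,-)$ is exact on a resolution $0\to V''\to V'\to Y\to0$. So the index of $Y$ is $H^{-1}$ applied to the vector $(\hom(V_k,Y))_k$.
\end{proof}

We write $g(b)$ for the restriction of this index to the vertices of $Q_\bfw$.

\begin{prop}\label{prop:criterion}
The component $Z_b(K)$ has a dense orbit if and only if $g(b)$ lies in the closure of a chamber of $A_\bfw(K)$.
\end{prop}

\begin{proof}
Suppose the orbit of $X$ is dense in $Z_b(K)$. Then $X$ is rigid and lies in $Z_b^\circ(K)$. By Lemma~\ref{lem:ext}, the cokernel of an embedding $X\to P$ is rigid. By \eqref{eq:AIR}, $g(b)$ is the $g$-vector of a presilting map. Now apply Theorem~\ref{thm:Asai}(1).

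Conversely, suppose $g(b)$ lies in the closure of a chamber. Choose $X\in Z_b^\circ(K)$, an embedding $X\to P$ with cokernel $Y$, and a resolution
\[
0\to V''\xrightarrow{\ \varphi_0\ }V'\to Y\to0 .
\]
Since $\Ext^1(P,V'')=0$, the surjection $P\to Y$ lifts to a map $u_0:P\to V'$.

Let $O$ be the set of pairs $(\varphi,u)\in\Hom(V'',V')\times\Hom(P,V')$ such that $\varphi$ is injective and $(\varphi,u):V''\oplus P\to V'$ is surjective. It is open in a vector space and contains $(\varphi_0,u_0)$, so it is irreducible. For $(\varphi,u)\in O$, put
\[
X(\varphi,u)=\ker(P\to\coker\varphi).
\]
These are nilpotent modules of dimension vector $d$, and $X(\varphi_0,u_0)\cong X$.

(a) \emph{We claim that every $X(\varphi,u)$ lies in $Z_b(K)$.}

The kernels form a vector bundle over $O$. Its bundle of graded frames is irreducible and maps to $\Lambda_d(K)$. The image lies in a single component and contains $X$. Since $X$ lies only on $Z_b(K)$, the claim follows.

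(b) \emph{We claim that $\coker\varphi$ is rigid for some $(\varphi,u)\in O$.}

The projective $A_\bfw(K)$-modules attached to $V'$ and $V''$ have difference $g(b)$. By Theorem~\ref{thm:Asai}(1) and (2), there is a presilting map with $g$-vector $g(b)$ whose source and target have no common summand. Adding an identity map, we obtain a presilting map between our two projective modules.

Every map between these projective modules is induced by an element of $\Hom(V'',V')$. So the maps $\varphi$ inducing a presilting map form a nonempty open subset of $\Hom(V'',V')$. Hence one of them occurs in a point $(\varphi,u)$ of $O$. Its cokernel is rigid by \eqref{eq:AIR}.

For the pair found in (b), Lemma~\ref{lem:ext} shows that $X(\varphi,u)$ is rigid. By (a), $Z_b(K)$ has a dense orbit.
\end{proof}

\begin{thm}\label{thm:rigid}
Let $b\in B(\infty)$. If $Z_b(K)$ has a dense orbit for one algebraically closed field $K$, then it has a dense orbit for every such field.
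\end{thm}

\begin{proof}
Let $d$ be the dimension vector of $Z_b$, and choose $m\ge\max(|d|,1)$. The vector $g(b)$ does not depend on $K$ by Lemma~\ref{lem:index}. The chambers do not depend on $K$ by Corollary~\ref{cor:chambers}. The theorem follows from Proposition~\ref{prop:criterion}.
\end{proof}

\section{Further properties}

We call $b\in B(\infty)$ \emph{rigid} if it satisfies the condition of Theorem~\ref{thm:rigid}. In that case we write $X_b(K)$ for the rigid module in $Z_b(K)$.

\subsection{Compatibility and Richardson varieties}

\begin{cor}\label{cor:compatible}
Let $b_1$ and $b_2$ be rigid. The vanishing of $\Ext^1(X_{b_1}(K),X_{b_2}(K))$ does not depend on $K$.
\end{cor}

\begin{proof}
Write $X_s=X_{b_s}(K)$, and take $m\ge\dim X_1+\dim X_2$ in \S\ref{sec:rigid}. Let $Y_s$ be the cokernel attached to $X_s$ in Lemma~\ref{lem:ext}. Applying that lemma to the direct sum of the two embeddings, we see that $X_1\oplus X_2$ is rigid if and only if $Y_1\oplus Y_2$ is.

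By \eqref{eq:AIR} and Theorem~\ref{thm:Asai}(3), this holds if and only if $g(b_1)$ and $g(b_2)$ lie in the closure of a common chamber. This condition does not depend on $K$, by Lemma~\ref{lem:index} and Corollary~\ref{cor:chambers}.
\end{proof}

Now let $\bfw$ be any expression of length at least two, and let $v$ be a Weyl group element below its Demazure product. The Bao--Ye seed $\bfs(v,\bfw)$ of the open Richardson variety $\mathring{\mathcal Z}_{v,\bfw}$ is obtained from $\bfs(\bfw)$ by mutations, freezings and deletions \cite[\S5, \S6]{BY}.

Perform the same mutations on the cluster-tilting object $V$ in the stable category of $\CC_{th(\bfw)}$. Let $F$ be the sum of the resulting summands at the vertices which were frozen or deleted. Let $\mathcal D_{v,\bfw}(K)$ be the Calabi--Yau reduction at $F$ in the sense of \cite{IY}. Its rigid objects correspond to the rigid objects having no extensions with $F$, up to summands of $F$. By \cite{BIRSc}, it has a distinguished cluster-tilting object whose quiver is the mutable part of $\bfs(v,\bfw)$, up to reversing all arrows.

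The reachability conjecture for $\mathring{\mathcal Z}_{v,\bfw}$ says that the mutation graph of cluster-tilting objects of $\mathcal D_{v,\bfw}(K)$ is connected.

\begin{cor}
The simplicial complex of rigid objects of $\mathcal D_{v,\bfw}(K)$, with its distinguished maximal simplex, does not depend on $K$. In particular, the validity of the reachability conjecture for $\mathring{\mathcal Z}_{v,\bfw}$ does not depend on $K$.
\end{cor}

\begin{proof}
By \eqref{eq:AIR} and Theorem~\ref{thm:Asai}, the complex of rigid objects in the stable category of $\CC_{th(\bfw)}$ is the complex of faces of the closed chambers. It does not depend on $K$ by Corollary~\ref{cor:chambers}. A mutation replaces a chamber by its neighbor across a facet, so the face corresponding to $F$ does not depend on $K$ either. The complex in the statement is the link of this face.
\end{proof}

\subsection{Integral forms}
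For a subring $R\subset\BQ$, a \emph{lattice} over $R$ is a representation of the doubled quiver of $\Gamma$ on free $R$-modules of finite rank which satisfies the preprojective relations. The following lemma adapts the usual inductive description of the nilpotent varieties \cite{KS}.

\begin{lem}\label{lem:lift}
Let $X$ be a nilpotent $\Pi$-module over $\BF_p$, and let $\bfj=(j_1,\dots,j_t)$ be a sequence with $X^{(t)}=0$. There is a lattice $L$ over $\BZ_{(p)}$ with $L/pL\cong X$ such that $L\otimes\BQ$ has the same string along $\bfj$ as $X$.
\end{lem}

\begin{proof}
We use induction on $t$, the case $t=0$ being trivial. Put $i=j_1$ and $\bar X=X^{(1)}$.

For a module or lattice $M$, let $\widetilde M_i$ be the sum of the spaces at the other ends of the edges at $i$. Absorbing signs into the first map, we write the relation at $i$ as the vanishing of the composite
\[
M_i\xrightarrow{\ \mathrm{out}\ }\widetilde M_i\xrightarrow{\ \mathrm{in}\ }M_i .
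\]
The space $\bar X_i$ is the image of $\mathrm{in}$, and $\bar X$ agrees with $X$ at all other vertices. Choose a complement $\BF_p^{\,e}$ of $\bar X_i$ in $X_i$. Then $X$ is determined by $\bar X$ and by a linear map $\BF_p^{\,e}\to\ker(\mathrm{in})$.

By induction, $\bar X$ lifts to a lattice $\bar L$ with the required string along $(j_2,\dots,j_t)$. By Nakayama's lemma the map $\mathrm{in}$ of $\bar L$ is surjective. So its kernel is a direct summand, and it reduces onto the kernel for $\bar X$. We can therefore lift our linear map to a map $\BZ_{(p)}^{\,e}\to\ker(\mathrm{in})$.

Define $L$ by adding $\BZ_{(p)}^{\,e}$ to $\bar L_i$ and using this lift to extend $\mathrm{out}$. The relation at $i$ holds by construction. The other relations are unchanged, because $\mathrm{in}$ takes values in $\bar L_i$. Finally $(L\otimes\BQ)^{(1)}=\bar L\otimes\BQ$, so $L\otimes\BQ$ has the required string.
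\end{proof}

\begin{thm}\label{thm:integral}
Let $b$ be rigid. There is a lattice $L$ over $\BZ$ such that $L\otimes K\cong X_b(K)$ for every algebraically closed field $K$.
\end{thm}

\begin{proof}
We take strings along a fixed sequence in which each index occurs infinitely often. Let $d$ be the dimension vector of $Z_b$. Call a nilpotent module of dimension vector $d$, over any field, \emph{good} if it has the string of $b$ and its endomorphism algebra has dimension $\frac12(d,d)$.

This property is invariant under field extensions. By \eqref{eq:CB} and \S\ref{sec:Pi}, the good modules over $K$ are exactly those isomorphic to $X_b(K)$.

Let $p$ be a prime. By Theorem~\ref{thm:rigid}, the good modules over $\overline\BF_p$ form a nonempty $G_d$-orbit. This orbit is stable under Frobenius, so it has an $\BF_p$-point by Lang's theorem. Lemma~\ref{lem:lift} lifts this point to a lattice $L_p$ over $\BZ_{(p)}$ whose generic fiber has the same string.

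By semicontinuity, $\dim\End(L_p\otimes\BQ)\le\frac12(d,d)$. Equality holds by \eqref{eq:CB}. Hence $L_p\otimes\BQ$ is good.

The modules $L_p\otimes\BQ$, for varying $p$, are isomorphic over $\overline\BQ$. By the Noether--Deuring theorem they are isomorphic over $\BQ$. We may thus regard all the $L_p$ as lattices in a single good module $X$ over $\BQ$.

Since $X$ is nilpotent, a basis of $X$ adapted to the vertices generates a lattice $L^0\subset X$ over $\BZ$. Strings and dimensions of endomorphism algebras are determined by the ranks of finitely many integer matrices. So $L^0/pL^0$ is good for all $p$ outside a finite set $S$.

Let $L\subset X$ be the lattice over $\BZ$ whose localization is $L_p$ for $p\in S$, and $L^0\otimes\BZ_{(p)}$ for $p\notin S$. Then $L\otimes\BQ$ and all the reductions $L/pL$ are good. This proves the theorem.
\end{proof}

\end{document}
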